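# Hecke Saturations and Component Groups via Torsion Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be an abelian variety with split purely toric reduction over a local field $F$, acted on by a finite flat commutative $\mathbb Z$-algebra. Hamidi proved that, under rank-one and self-duality hypotheses, equivariant endomorphisms of the period lattice are locally algebraic away from $\#\mu(F)$. We deduce this theorem in a few lines from the structure of the group schemes $J[d]$. We also reprove his surjectivity theorem for component groups at the discriminant of a Shimura curve, and show by an example that its analogue at the new level fails as stated.

## 1. Introduction

Let $F$ be a non-archimedean local field, and let $w=\#\mu(F)$ be the number of its roots of unity. An abelian variety $J/F$ with split purely toric reduction is the quotient of a split torus, with character group $X$, by a lattice $\Lambda$. Suppose that a finite flat commutative $\mathbb Z$-algebra $\mathbb T$ acts on $J$. We ask which $\mathbb T$-linear endomorphisms of $\Lambda$ come from $J$. The main theorem of [Ha] gives an answer at a maximal ideal $\mathfrak n\subset\mathbb T$ of residue characteristic $\ell$.

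**Theorem 1.1** (Localized endomorphism comparison, [Ha, Theorem 1.1]). *Suppose that $X\otimes\mathbb Q\cong\mathbb T\otimes\mathbb Q$ as $\mathbb T$-modules, that $J$ is locally self-dual at $\mathfrak n$, and that $\ell\nmid w$. Then*
$$\operatorname{End}_{\mathbb T}(J)_{\mathfrak n}\longrightarrow\operatorname{End}_{\mathbb T_{\mathfrak n}}(\Lambda_{\mathfrak n})$$
*is an isomorphism.*

The proof in [Ha] builds the required endomorphism analytically. It derives an identity for the period pairing and transfers it to the uniformization of $J^\vee$. It then localizes the kernel of an auxiliary map with values in the dual torus, descends, applies rigid GAGA, and dualizes.

We replace these steps by one observation. A Hecke operator that is divisible by $d$ on both $\Lambda$ and $X$ acts on $J[d]$ through a map from a constant group to a product of copies of $\mu_d$. Such a map is killed by $w$, and an endomorphism that kills $J[d]$ is divisible by $d$. The argument works for all $\ell$ and in all characteristics.

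Clearing denominators by means of the rank-one hypothesis is taken from [Ha]. Roots of unity appear as the obstruction there, and earlier, for elliptic quotients, in Papikian–Rabinoff [PR, §3]. Playing constant against multiplicative group schemes is the idea behind Mazur's principle [R2, §6]. For Shimura curves, an earlier comparison theorem is due to Helm [He, Theorem 6.1].

The second theorem of [Ha] concerns the Jacobian $J^D(M)$ of the Shimura curve of discriminant $D$ and level $\Gamma_0(M)\cap\Gamma'$. Here $DM$ is squarefree, and $\Gamma'=\Gamma_H(N')$ with $N'$ prime to $DM$. For $Q\mid M$, let $J^D_Q(M)$ be the $Q$-new subvariety and $\mathbb T$ its Hecke algebra. Let $A\subset J^D_Q(M)$ be the subvariety cut out by the ideal $I$ of an eigenform, and let $\pi:J^D_Q(M)^\vee\to A^\vee$ be dual to the inclusion.

**Theorem 1.2** (Surjectivity at the discriminant). *Let $\mathfrak m\supset I$ be a non-Eisenstein maximal ideal of residue characteristic $\ell$, at which the completion of $\mathbb T/I$ is a discrete valuation ring. Assume that $\ell$ is odd or $N'=1$. Then for every prime $p\mid D$, the map*
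$$\pi_*:\Phi_p(J^D_Q(M)^\vee)\longrightarrow\Phi_p(A^\vee)$$
*is surjective at $\mathfrak m$.*

This contains case (1) of [Ha, Theorem 1.2] and removes its controllability hypothesis at $\ell=2$. Earlier results for elliptic curves are in [RT] and [BKM]. Our proof uses neither Helm's comparison theorem nor Ihara's lemma. Cases (2) and (3), the domino principle for $p\mid Q$, cannot be proved as stated: Example 4.5 contradicts both.

The proof of Theorem 1.1 is contained in Sections 2 and 3.1. Section 3.2 treats component groups of optimal quotients. Section 4 proves Theorem 1.2 and constructs the example.

## 2. Character groups and torsion points

### 2.1. The torsion sequence

Let $B/F$ have split purely toric reduction. Write $X_B$ for the character group of the special fiber of its Néron model, and put $\Lambda_B=X_{B^\vee}$. Then $B$ is the rigid quotient of $\operatorname{Hom}(X_B,\mathbb G_m)$ by $\Lambda_B$. A homomorphism $f:A\to B$ of such varieties induces maps $f:\Lambda_A\to\Lambda_B$ and $f^*:X_B\to X_A$, each of which determines it.

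For every $d\ge1$ there is an exact sequence of finite commutative $F$-group schemes, functorial in $B$,
$$0\longrightarrow\operatorname{Hom}(X_B,\mu_d)\longrightarrow B[d]\longrightarrow\Lambda_B/d\Lambda_B\longrightarrow0,\tag{2.1}$$
whose last term is constant. It is the snake sequence for multiplication by $d$ on the uniformization, and it holds also when $\operatorname{char}F$ divides $d$. For these standard facts see [Gr] and [FC, Chapter III].

**Lemma 2.1.** *If $f:A\to B$ satisfies $f\Lambda_A\subset d\Lambda_B$ and $f^*X_B\subset dX_A$, then $wf\in d\operatorname{Hom}(A,B)$.*

*Proof.* The map $f$ induces zero on both outer terms of (2.1). Its restriction to $A[d]$ therefore factors through a homomorphism
$$u:\Lambda_A/d\Lambda_A\longrightarrow\operatorname{Hom}(X_B,\mu_d).$$
The source is constant, so $u$ is determined by its values on $F$-points. These lie in $\operatorname{Hom}(X_B,\mu_d(F))$, which is killed by $w$. Hence $wf$ kills $A[d]$, and so factors through $[d]:A\to A$. ∎

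### 2.2. Rank one and local self-duality

Put $X=X_J$ and $\Lambda=\Lambda_J$. In [Ha, Definition 2.2], local self-duality provides a $\mathbb T$-equivariant isogeny $J\to J^\vee$ that is an isomorphism on the $\mathfrak n$-parts of the $\ell$-adic Tate modules. This isogeny induces a $\mathbb T$-linear injection
$$h:\Lambda\longrightarrow\Lambda_{J^\vee}=X$$
with finite cokernel. By (2.1), $T_\ell(J^\vee)$ maps onto $X/\ell X$, so $h_{\mathfrak n}$ is onto by Nakayama's lemma. (The introduction of [Ha] takes the bijectivity of $h_{\mathfrak n}$ as the definition.) Thus the first two hypotheses of Theorem 1.1 give
$$\Lambda\otimes\mathbb Q\cong\mathbb T\otimes\mathbb Q,\qquad sX\subset h(\Lambda)\ \text{ for some }s\in\mathbb T\setminus\mathfrak n.\tag{2.2}$$

## 3. Algebraic endomorphisms and local surjectivity

### 3.1. The endomorphism comparison

We prove a slightly sharper statement, with no condition on $\ell$.

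**Theorem 3.1.** *Under (2.2), the cokernel of the injection $\operatorname{End}_{\mathbb T}(J)\to\operatorname{End}_{\mathbb T}(\Lambda)$ is killed by $ws$.*

*Proof.* Let $\psi\in\operatorname{End}_{\mathbb T}(\Lambda)$. Since $\Lambda\otimes\mathbb Q$ is free of rank one, $d\psi=t$ for some $d\ge1$ and $t\in\mathbb T$. Then
$$st\Lambda\subset d\Lambda,\qquad stX\subset t\,h(\Lambda)=h(t\Lambda)\subset dX.$$
By Lemma 2.1, $wst=dg$ for some $g\in\operatorname{End}(J)$. As $\operatorname{End}(J)$ and $\Lambda$ are torsion-free, $g$ commutes with $\mathbb T$ and acts on $\Lambda$ as $ws\psi$. ∎

*Proof of Theorem 1.1.* If $\ell\nmid w$, then $ws\notin\mathfrak n$. Localize Theorem 3.1, noting that $\operatorname{End}_{\mathbb T}(\Lambda)_{\mathfrak n}=\operatorname{End}_{\mathbb T_{\mathfrak n}}(\Lambda_{\mathfrak n})$ because $\Lambda$ is finitely presented. ∎

### 3.2. Component groups of optimal quotients

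The same sequence gives the surjectivity in [Ha, Corollary 3.3] without a Hecke action, self-duality, or a maximal order. For elliptic quotients of Jacobians, the result is in [PR, §3].

**Proposition 3.2.** *Let $\pi:J\to B$ be a surjection whose kernel is an abelian variety. Then $w$ kills the cokernel of $\pi_*:\Phi(J)\to\Phi(B)$.*

*Proof.* Since $\ker\pi$ is divisible, $J[d]\to B[d]$ is onto for every $d$. By (2.1), $\Lambda_J\to\Lambda_B$ is onto. Grothendieck's presentation $\Phi(B)=\operatorname{Hom}(X_B,\mathbb Z)/\Lambda_B$ from [Gr, §11] now gives
$$\operatorname{coker}\pi_*\cong C:=\operatorname{coker}\bigl(\operatorname{Hom}(X_J,\mathbb Z)\to\operatorname{Hom}(X_B,\mathbb Z)\bigr).\tag{3.1}$$
Choose $d$ with $dC=0$. The snake lemma for (2.1) exhibits $C\otimes\mu_d$ as a quotient of a constant group. As in Lemma 2.1, it is killed by $w$, and hence so is $C$. ∎

## 4. Component-group surjectivity for Shimura curves

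Nothing in this section is needed for Theorem 1.1. We identify Jacobians with their duals and let Hecke operators act by Albanese functoriality. The other convention only permutes the non-Eisenstein ideals. We write $\bar\rho$ for the absolutely irreducible representation attached to $\mathfrak m$, and $\chi$ for the $\ell$-adic cyclotomic character.

### 4.1. Tate modules and character groups

If $B/\mathbb Q$ is semistable at $v$, its $\ell$-adic Tate module $V$ has a functorial filtration $V^t\subset V^f\subset V$, stable under the decomposition group $G_v$ [Gr]. Here
$$V^t=\operatorname{Hom}(X_B,\mathbb Z_\ell(1)),\qquad V/V^f=\Lambda_v(B)\otimes\mathbb Z_\ell,$$
where $\Lambda_v(B)$ is the character group of $B^\vee$ at $v$. In the purely toric case $V^t=V^f$. If $v\ne\ell$ and $\tau$ lies in the inertia group, then $\tau-1$ kills $V^f$ and has image in $V^t$.

**Lemma 4.1.** *Let $\pi:B\to A^\vee$ be a Hecke-equivariant optimal quotient, with $B$ purely toric at $p$ and with $A,\mathfrak m$ as in Theorem 1.2. Then $\operatorname{coker}(\pi_*)_{\mathfrak m}\neq0$ if and only if $\pi$ maps the toric part of $T_\ell(B)_{\mathfrak m}$ into $\mathfrak mT_\ell(A^\vee)_{\mathfrak m}$.*

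*Proof.* Apply (3.1) over an unramified extension that splits the tori. It identifies the localized cokernel with the cokernel of $\pi$ on toric parts. The toric part of $T_\ell(A^\vee)_{\mathfrak m}$ is a direct summand of rank one over a discrete valuation ring, and the claim follows. ∎

Let $R$ be the Hecke algebra generated by the operators $T_q$ and $\langle q\rangle$ for $q$ prime to the level, completed at the ideal determined by $\mathfrak m$. We take a classical level divisible by all the levels and discriminants that occur. By Jacquet–Langlands, $R$ acts on the corresponding direct factor of each Tate module or character group below, and we always pass to that factor.

For a product $S$ of an odd number of primes, let $\mathcal B(S,M)$ be the group of degree-zero divisors on the class set of the definite quaternion algebra of discriminant $S$, with level $\Gamma_0(M)\cap\Gamma'$. We use three standard facts.

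**(A)** By Eichler–Shimura and Carayol [Ca], $\bar\rho$ lifts to a representation on $L=R^2$ whose determinant is $\chi$ times the nebentypus. Each Tate module is rationally a sum of constituents of $L\otimes\mathbb Q$. By Burnside's theorem and Nakayama's lemma, $R[G_{\mathbb Q}]$ maps onto $\operatorname{End}_R(L)$. So each Tate module has the form $L\otimes_R\mathcal M$, its $R[G_{\mathbb Q}]$-submodules have the form $L\otimes\mathcal N$, and its simple quotients are $\bar\rho$ (compare [He, §4]).

**(B)** For a prime $v\nmid DMN'$, the curve of level $Mv$ reduces at $v$ to two copies of the curve of level $M$, crossing at the supersingular points ([DR], [Bu], [R2, §3]). Hecke-equivariantly,
$$\Lambda_v(J^D(Mv))\cong\mathcal B(Dv,M).$$
The $2k$-th power of a Frobenius element $\phi$ acts trivially on this group, where $k=\#(\mathbb Z/N')^\times$.

Let $\alpha,\beta:J^D(Mv)\to J^D(M)$ be the degeneracy maps, and suppose that $v\ne\ell$ and $v\equiv\pm1\pmod{N'}$. If $x\in V^f$ restricts to $(x_1,x_2)$ on the two components, then $\alpha x=x_1+\phi x_2$ and $\beta x=\phi x_1+x_2$. Therefore
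$$(\alpha-\phi\beta)V^f\subset(1-\phi^2)\,T_\ell J^D(M).\tag{4.1}$$

**(C)** For $v\mid D$ and $N'=1$ there is a Hecke-equivariant exact sequence ([R2, Theorem 4.1], [RT], [He, §5])
$$0\to\Lambda_v(J^D(M))\to\mathcal B(D/v,Mv)\to\mathcal B(D/v,M)^2.$$

### 4.2. Surjectivity at the discriminant

**Proposition 4.2.** *Let $p\mid D$ and $J=J^D(M)$, and assume that $\ell$ is odd or $N'=1$. Then the toric part $V^t$ at $p$ generates the localized Tate module $V$ of $J$ as an $R[G_{\mathbb Q}]$-module.*

The exchange of two primes in the proof goes back to [R2] and [RT]. The use of an auxiliary prime is suggested by [He, §7].

*Proof.* Let $W\subset V=L\otimes\mathcal M$ be the submodule generated by $V^t$. Fix $\sigma\in G_p$, a power of the $2k$-th power of a Frobenius element, such that $\chi(\sigma)\ne1$ and $\sigma$ acts trivially on $\Lambda_p(J)$. Then $\sigma$ has determinant $\chi(\sigma)$ on $L$. Fix $n$ with $\chi(\sigma)\not\equiv1\pmod{\ell^n}$.

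**Step 1: If $p\mid S$, every $R$-linear map $\mathcal B(S,M_1)\to V/\ell^nV$ has image in $(W+\ell V)/\ell^nV$.**

Let $e_1,e_2$ be a basis of $L$, and let $\lambda:\mathcal B(S,M_1)\to\mathcal M/\ell^n$ be either coordinate of the given map. By (B), $\mathcal B(S,M_1)$ is a quotient of the Tate module $L\otimes\mathcal M_1$ of $J^{S/p}(M_1p)$, and $\sigma$ acts trivially on this quotient. Composing with $\lambda$ gives a map $\theta:L\otimes\mathcal M_1\to\mathcal M/\ell^n$ with the same image as $\lambda$ and with $\theta\sigma=\theta$. For $z\in\mathcal M_1$ put
$$y=e_1\otimes\theta(e_2\otimes z)-e_2\otimes\theta(e_1\otimes z)\in V/\ell^nV.$$
Since $\sigma\otimes\sigma$ multiplies $e_1\otimes e_2-e_2\otimes e_1$ by the determinant, $\sigma y=\chi(\sigma)y$.

But $\sigma$ acts trivially on the free $\mathbb Z_\ell$-module $V/V^t$. The image of $y$ in $(V/V^t)/\ell^n$ is thus killed by $\chi(\sigma)-1$, and so is divisible by $\ell$. Write $W+\ell V=L\otimes\mathcal N$. We have shown that $y\in L\otimes(\mathcal N/\ell^n\mathcal M)$, so both coordinates of $y$ lie in $\mathcal N/\ell^n\mathcal M$. As $z$ varies, these coordinates generate the image of $\lambda$. This proves the claim.

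By Nakayama's lemma, it now suffices to find one map as in Step 1 whose image generates $V/\ell^nV$ over $R[G_{\mathbb Q}]$.

**Step 2: The case of odd $\ell$.**

By Chebotarev's theorem, choose a prime $r\ge5$, not dividing $\ell DMN'$, with a Frobenius element $\phi$ that acts as complex conjugation on $J[\ell^n]$ and on $\mu_{N'}$. By (4.1), $\alpha-\phi\beta$ induces a map
$$\mathcal B(Dr,M)\cong\Lambda_r(J^D(Mr))\longrightarrow V/\ell^nV.$$
If its image does not generate, there is an equivariant surjection $\eta:V\to\bar\rho$ with $\eta\alpha=\phi\,\eta\beta$.

By strong approximation, the covering of curves that defines $\beta$ has monodromy group $\mathrm{PSL}_2(\mathbb F_r)$, acting primitively on $\mathbb P^1(\mathbb F_r)$. It therefore has no nontrivial abelian subcovering, and $\beta$ is onto on Tate modules. Since $\eta\alpha$ and $\eta\beta$ are both Galois-equivariant, $\phi$ commutes with $G_{\mathbb Q}$ on $\bar\rho$. It is then a scalar, although its eigenvalues are $1$ and $-1$. This is a contradiction.

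**Step 3: The case $\ell=2$, $N'=1$.**

Tate [Ta] proved that no absolutely irreducible representation $G_{\mathbb Q}\to\mathrm{SL}_2(\overline{\mathbb F}_2)$ is unramified outside $2$. So there are an odd prime $r\mid DM$ and an inertia element $\tau$ at $r$ with $\bar\rho(\tau)\ne1$. By (A), $(\tau-1)V$ generates $V$. If $r=p$, this submodule lies in $V^t$ and we are done.

Otherwise, $\tau-1$ factors through $\Lambda_r(J)$. If $r\mid M$, this module is $\mathcal B(Dr,M/r)$ by (B). If $r\mid D$, it is $\mathcal B(D/r,Mr)$ by (C), because the ramified representation $\bar\rho$ does not occur in $\mathcal B(D/r,M)$. In both cases $p$ divides the discriminant, and Step 1 applies. ∎

*Proof of Theorem 1.2.* The optimal quotient $J^D(M)^\vee\to A^\vee$ factors through $\pi$, so we may assume $Q=1$. The map $\pi$ is onto on Tate modules, and $\mathfrak mT_\ell(A^\vee)_{\mathfrak m}$ is a proper Galois-stable submodule of $T_\ell(A^\vee)_{\mathfrak m}$. By Proposition 4.2 it cannot contain the image of the toric part. Now apply Lemma 4.1. ∎

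### 4.3. Primes dividing the new level

Cases (2) and (3) of [Ha, Theorem 1.2] assert surjectivity at $p\mid Q$ under a condition at some prime $q$, which may differ from $p$. In (2), $q\mid Q$ and $\mathfrak m$ is controllable at $q$, which holds for instance if $q\neq\ell$ and $\bar\rho$ is ramified at $q$. In (3), $Q=p$, $q\mid M$, and $\mathfrak m$ is not $q$-old.

**Remark 4.3.** Surjectivity does hold when $\mathfrak m$ is controllable at $p$ itself. If it fails, Lemma 4.1 makes $\bar\rho$ a quotient of $\Lambda_p/\mathfrak m\Lambda_p$. The group $G_p$ acts there by an unramified character, because Frobenius acts as $U_p$ up to a diamond operator. So $\bar\rho|_{G_p}$ is unramified and scalar, which controllability excludes.

**Remark 4.4.** For $q\ne p$, the argument in [Ha] compares the endomorphisms of a new subvariety $U$ with those of its character group $X_U$. However, [Ha, Proposition 2.3] requires $X_{U^\vee}$, and $U$ need not be locally self-dual.

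The following example contradicts both cases, and also [Ha, Corollary 5.10 and Conjecture 5.11]. Its second step is Ribet's multiplicity-two phenomenon [R3], for which we include the argument.

**Example 4.5.** *Let $E$ be the curve $y^2+xy=x^3-7^3$, of conductor $N=5\cdot7\cdot5927$. Let $A\subset J_0(N)$ be the elliptic curve isogenous to $E$, and let $\mathfrak m$ be the ideal attached to $E[3]$. Then $\mathfrak m$ is non-Eisenstein, controllable at $5$, and not $5$-old. For every $Q\mid N$ divisible by $7$, the map*
$$\Phi_7(J^1_Q(N)^\vee)\longrightarrow\Phi_7(A^\vee)$$
*is not surjective at $\mathfrak m$.*

*Construction.* **Step 1: The representation $\bar\rho=E[3]$.**

We have $c_4=1$ and $\Delta=7^3(1-432\cdot7^3)=-7^3\cdot5^2\cdot5927$. So $E$ is semistable of conductor $N$, and $\bar\rho$ is ramified at $5$ and at $5927$. Since $\#E(\mathbb F_2)=4$, Frobenius at $2$ has characteristic polynomial $x^2+x+2$, which is irreducible modulo $3$. Being odd and irreducible, $\bar\rho$ is absolutely irreducible.

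At $7$ the reduction is split. The Tate parameter is congruent to $1/j=\Delta$ modulo $7^6$, so it lies in $7^3(1+7\mathbb Z_7)$ and is a cube. As $\mu_3\subset\mathbb Q_7$, the group $G_7$ acts trivially on $\bar\rho$.

**Step 2: The lattice at $7$ needs two generators.**

Let $V$ and $\Lambda=V/V^f$ be the $R$-components of the $3$-adic Tate module of $J_0(N)$ and of its lattice at $7$. By level lowering [R2, Theorem 1.1], $\bar\rho$ arises at level $N/7$. The eigenvalue of $T_3$ modulo $3$ is unchanged, since it is determined by $\bar\rho|_{G_3}$ [Ed, Theorems 2.5 and 2.6]. By (A), there is an equivariant surjection $\eta:T_3J_0(N/7)\to\bar\rho$.

Ihara's lemma [R1, §4] says that $(\alpha,\beta)$ maps $T_3J_0(N)$ onto $T_3J_0(N/7)^2$ at non-Eisenstein ideals. Frobenius at $7$ is trivial on $\bar\rho$, so (4.1) shows that the surjection $\eta(\alpha-\beta)$ kills $V^f$. Thus $\Lambda$ maps $R$-linearly onto $\bar\rho$.

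Every eigenform occurring in $\Lambda$ is new at $7$. It is also new at $5$ and $5927$, where $\bar\rho$ is ramified. For $v\mid N$, its $U_v$-eigenvalue is a sign, which modulo $3$ gives the action of Frobenius on the inertia coinvariants of $\bar\rho$. Hence $U_v=a_v(E)$ on all of $\Lambda$, and $\dim\Lambda/\mathfrak m\Lambda\ge2$.

**Step 3: The cokernel.**

Since $3\nmid2N$, multiplicity one [R2, Theorem 5.2] gives $\dim V/\mathfrak mV=2$. The surjection $V/\mathfrak mV\to\Lambda/\mathfrak m\Lambda$ is therefore bijective, so $V^f\subset\mathfrak mV$.

Put $B=J^1_Q(N)^\vee$. The optimal quotient $J_0(N)\to B$ is onto on Tate modules, and hence on lattices at $7$. The $R$-components of these lattices have equal rank, because all forms occurring in $\Lambda$ are new of level $N$. So the map between them is an isomorphism. Consequently the toric part of $T_3(B)_{\mathfrak m}$ is the image of $V^f_{\mathfrak m}$, and lies in $\mathfrak mT_3(B)_{\mathfrak m}$. Lemma 4.1 shows that the cokernel is nonzero.

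Taking $Q=35$ contradicts case (2), and taking $Q=7$ contradicts case (3). ∎
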